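\documentclass[10pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ov}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\pagestyle{headings}

\title[Non-emptiness by a fixed point argument]{Non-emptiness of affine Deligne-Lusztig varieties by a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beazley proved that basic affine Deligne-Lusztig varieties associated to full, additive affine Weyl group elements with regular translation part are non-empty, for $GL_n$ and in types $C_2$ and $G_2$. We give a short proof which applies to every split group and does not need regularity. One application of Brouwer's fixed point theorem produces a basic element in the relevant Iwahori double coset. We use neither Deligne-Lusztig reduction nor any result on conjugacy classes in Weyl groups. The same construction also recovers the non-emptiness theorem of G\"ortz and He for all of the shrunken Weyl chambers.
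\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a split connected reductive group over a finite field $k$. The varieties of Deligne and Lusztig \cite{DL} consist of the flags which are in a given relative position to their image under Frobenius, and they are never empty. Their analogs $X_x(b)$ in the affine flag variety depend on an affine Weyl group element $x$ and a loop group element $b$, and for these non-emptiness is already a serious question. For $b$ basic and $x$ in the shrunken Weyl chambers, G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR} conjectured a criterion, extending one of Reuman \cite{Reu}, and proved the emptiness which it predicts.

Beazley \cite{Be} proved non-emptiness for a class of elements defined by a length additivity condition. Her proof combines the reduction method of Deligne and Lusztig, the theorems of Geck and Pfeiffer on minimal length elements, and an analysis of descent sets in the symmetric group. G\"ortz and He \cite{GH} proved non-emptiness throughout the shrunken chambers, and theirs is the simplest earlier proof known to us. They use the reduction method to pass from $x$ to the product of a finite Weyl group element and a dominant translation. A double induction then leads to an element whose finite part is Coxeter, to which a lemma of \cite{GHKR} on elliptic elements applies. He developed these reductions further in \cite{He14} and \cite{He21}. G\"ortz, He, and Nie \cite{GHN} settled the basic case for all $x$ using minimal length elements in affine Weyl groups, and Lim \cite{Lim} derived a more explicit criterion from their result. By a different method, Mili\'cevi\'c, Schwer, and Thomas \cite{MST} proved non-emptiness results for translations $b$, including $b=1$, using folded galleries and root operators.

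In this paper we write down a basic element in the Iwahori double coset of $x=\pi^\lambda w$ directly. It is the product of $\pi^\lambda$ and one factor for each letter in a reduced word for $w$, and each factor is either a simple reflection or an element of a negative simple root subgroup. Brouwer's theorem selects the factors so that the product stabilizes a lattice in the Lie algebra. There is no reduction of one variety to another, no length computation in the affine Weyl group, and no appeal to Coxeter or elliptic elements. The complete proof consists of Lemma \ref{T:path}, Proposition \ref{T:basic}, and the few lines of Section \ref{S:mainproof}.

Two of the devices we use are borrowed. The choice between a reflection and a root subgroup element at each letter comes from Deodhar's decomposition \cite{Deo}, as parameterized by Marsh and Rietsch \cite{MR}; it also underlies the folded galleries of \cite{PRS} and \cite{MST}. The fixed point step is a standard argument for the existence of Nash equilibria and of solutions to variational inequalities (see \cite{Nash}, \cite{HS}). We are not aware of an earlier use of it for affine Deligne-Lusztig varieties.

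\subsection{Notation}\label{S:notation}

Put $L=\ov{k}((\pi))$ and $\cO=\ov{k}[[\pi]]$, and let $\sigma$ be the Frobenius of $\ov{k}/k$, acting on coefficients. Fix a split maximal torus $A$ and a Borel subgroup $B\supset A$. We identify subgroups of $G$ with their groups of $\ov{k}$-points, so that $B\subset G(\ov{k})\subset G(\cO)$. Write $R=R^+\sqcup R^-$ for the roots, $\Delta$ for the simple roots, and $u_\alpha:\mathbb{G}_a\to G$ for the root homomorphisms, defined over $k$. Let $V$ be the quotient of $X_*(A)_\R$ by the subspace on which all roots vanish. The simple coroots form a basis of $V$, and $\Delta$ is a basis of its dual.

Let $W$ be the Weyl group, with length function $\ell$, and choose a representative $\dot w\in G(k)$ for each $w\in W$. We say that $w$ has \emph{full support} if every simple reflection occurs in a reduced word for $w$; equivalently, $w$ lies in no proper standard parabolic subgroup. For $\lambda\in X_*(A)$ put $\pi^\lambda=\lambda(\pi)$. An element $x=\pi^\lambda w$ of $\widetilde{W}=X_*(A)\rtimes W$ is represented by $\pi^\lambda\dot w$, and it acts on $V$ by $p\mapsto\lambda+wp$. Let $I$ and $I^-$ be the inverse images in $G(\cO)$ of $B$ and of the opposite Borel subgroup, respectively. Finally, $\eta_G$ is the Kottwitz homomorphism from $G(L)$ to the quotient of $X_*(A)$ by the coroot lattice. It is trivial on $G(\cO)$.

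\subsection{Affine Deligne-Lusztig varieties}\label{S:adlvs}

For $x\in\widetilde{W}$ and $b\in G(L)$, set
\[
X_x(b)=\{g\in G(L)/I : g^{-1}b\sigma(g)\in IxI\},
\]
and define $X^-_x(b)$ in the same way using $I^-$. The element $b$ is \emph{basic} if its Newton point $\nu_b$ is central. We need two standard facts from \cite[\S\S 3--5]{Kot}; see \cite[\S 7]{GHKR} for the theory over $\ov{k}((\pi))$. Let $\fg$ be the Lie algebra of $G$ over $k$.
\begin{enumerate}
\item[(K1)] If $\Ad(b)\sigma$ maps some $\cO$-lattice in $\fg\otimes_kL$ onto itself, then $b$ is basic. Indeed, all slopes of $\Ad(b)\sigma$ are then zero, and these slopes include the numbers $\langle\alpha,\nu_b\rangle$ for $\alpha\in R$.
\item[(K2)] Two basic elements with the same image under $\eta_G$ are $\sigma$-conjugate.
\end{enumerate}
Suppose that $b$ is basic and $\eta_G(b)=\eta_G(x)$. By (K2), we have $X_x(b)\neq\emptyset$ if and only if $IxI$ contains a basic element, and likewise for $I^-$.

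\subsection{Statement of the theorem}\label{S:thm}

We adopt the terminology of \cite{Be}.

\begin{defn}
Let $x=\pi^{v(\mu)}w$, where $v,w\in W$ and $\mu$ is dominant. We call $x$ \emph{full} if $w$ has full support, and \emph{additive} if $\ell(v^{-1}w)=\ell(v^{-1})+\ell(w)$.
\end{defn}

\begin{theorem}\label{T:main}
Let $G$ be any split connected reductive group, and let $x=\pi^{v(\mu)}w$ be full and additive, with $\mu$ dominant. If $b\in G(L)$ is basic and $\eta_G(x)=\eta_G(b)$, then $X_x(b)\neq\emptyset$.
\end{theorem}

Theorem 1.4 of \cite{Be} is the case in which $\mu$ is regular and $G$ is $GL_n$ or of type $C_2$ or $G_2$.

\begin{remark}\label{R:convention}
The choice of Iwahori subgroup requires a comment. The proof in \cite{Be} rests on the formula $\ell(w_1\pi^\mu w_2)=\ell(w_2)+\ell(\pi^\mu)-\ell(w_1)$ for regular dominant $\mu$ \cite[Proposition 3.2]{Be}. This is the length formula for $I$, so the theorem proved there is a statement about $I$. The notation section of \cite{Be}, however, names $I^-$, for which the signs of $\ell(w_1)$ and $\ell(w_2)$ are reversed. We treat that reading as well. In \cite[\S 1.3]{Be} the elements under study are said to lie in the shrunken Weyl chambers, and Corollary \ref{T:opposite} proves the theorem for $I^-$ for all such elements. Without that condition the statement for $I^-$ is false, already for $GL_3$; see Remark \ref{R:counter}.
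\end{remark}

\section{Folded paths in the apartment}\label{S:paths}

Given a word in the simple reflections, we move a point of $V$ one letter at a time. At each letter the point may be reflected, or it may stay where it is, provided that it lies on the positive side of the wall. The following lemma says that if every simple reflection occurs, then every total displacement can be achieved.

\begin{lemma}\label{T:path}
Let $\alpha_1,\dots,\alpha_m$ be a sequence of simple roots in which every simple root occurs, and let $s_1,\dots,s_m$ be the corresponding reflections. For each $\lambda\in V$ there exist $p_0,\dots,p_m\in V$ such that $p_m=p_0+\lambda$ and, for each $j\geq 1$, either
\begin{enumerate}
\item[($a$)] $p_{j-1}=s_jp_j$, or
\item[($b$)] $p_{j-1}=p_j$ and $\langle\alpha_j,p_j\rangle\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$. We will share each term $c_\alpha\alpha^\vee$ among the occurrences of $\alpha$ in the sequence. The ways of doing so form the compact convex set
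\[
D=\Big\{t\in\R_{\geq0}^m : \sum_{j:\,\alpha_j=\alpha}t_j=1\ \text{ for all }\alpha\in\Delta\Big\},
\]
which is non-empty because every simple root occurs. For $t\in D$ put
\[
r_j(t)=\sum_{i\leq j}t_ic_{\alpha_i}\alpha_i^\vee,\qquad h_j(t)=\tfrac12\langle\alpha_j,\,r_{j-1}(t)+r_j(t)\rangle,
\]
so that $r_0(t)=0$ and $r_m(t)=\lambda$. Let $h(t)=(h_1(t),\dots,h_m(t))$.

The map which sends $t\in D$ to the point of $D$ nearest to $t-h(t)$ is continuous. By Brouwer's theorem it has a fixed point $t$, which we now omit from the notation. Suppose that $t_j>0$ and that $\alpha_i=\alpha_j$ with $i\neq j$. Then $t+\varepsilon(e_i-e_j)\in D$ for small $\varepsilon>0$, where $e_1,\dots,e_m$ is the standard basis. This point is no closer to $t-h$ than $t$ is, so
\[
|h|^2\leq|h+\varepsilon(e_i-e_j)|^2=|h|^2+2\varepsilon(h_i-h_j)+2\varepsilon^2 .
\]
Letting $\varepsilon\to0$ gives $h_j\leq h_i$.

Define $p_0\in V$ by $\langle\alpha,p_0\rangle=-\min\{h_i:\alpha_i=\alpha\}$ for $\alpha\in\Delta$, and put $p_j=p_0+r_j$. Then $p_m=p_0+\lambda$, and
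\[
\tfrac12\langle\alpha_j,\,p_{j-1}+p_j\rangle=h_j-\min\{h_i:\alpha_i=\alpha_j\}\geq0,
\]
with equality if $t_j>0$. If $t_j=0$, then $p_{j-1}=p_j$, and ($b$) holds. If $t_j>0$, then $p_{j-1}$ and $p_j$ differ by a multiple of $\alpha_j^\vee$ and their midpoint lies on the wall of $s_j$, so ($a$) holds.
\end{proof}

\section{Basic elements in translated Bruhat cells}\label{S:basic}

Both moves in Lemma \ref{T:path} are realized by elements of $B\dot s_jB$ acting on lattices. This turns the path into a basic element.

\begin{prop}\label{T:basic}
Let $w\in W$ have full support, and let $\lambda\in X_*(A)$ be arbitrary. Then $\pi^\lambda g$ is basic for some $g\in B\dot wB$.
\end{prop}

\begin{proof}
Let $\fg=\bigoplus_{\chi\in R\cup\{0\}}\fg_\chi$ be the weight decomposition. To $p\in V$ we attach the lattice
\[
\Lambda_p=\bigoplus_\chi\ \fg_\chi\otimes_k\pi^{\lceil\langle\chi,p\rangle\rceil}\cO .
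\]
Then $\sigma\Lambda_p=\Lambda_p$. Under the adjoint action we have, for $\alpha\in\Delta$,
\begin{equation}\label{E:moves}
\pi^\lambda\Lambda_p=\Lambda_{p+\lambda},\qquad \dot s_\alpha\Lambda_p=\Lambda_{s_\alpha p},\qquad u_{-\alpha}(1)\Lambda_p=\Lambda_p\ \text{ if }\langle\alpha,p\rangle\geq0 .
\end{equation}
The first two equalities are immediate. The third holds because $u_{-\alpha}(\pm1)$ maps $\fg_\chi$ into $\sum_{n\geq0}\fg_{\chi-n\alpha}$, and $\langle\chi-n\alpha,p\rangle\leq\langle\chi,p\rangle$.

Apply Lemma \ref{T:path} to a reduced word $w=s_1\cdots s_m$ and the image of $\lambda$ in $V$. Put $g_j=\dot s_j$ if ($a$) holds, and $g_j=u_{-\alpha_j}(1)$ otherwise. In both cases $g_j\in B\dot s_jB$. Since the word is reduced, $g=g_1\cdots g_m$ lies in $B\dot wB$. By \eqref{E:moves} we have $g_j\Lambda_{p_j}=\Lambda_{p_{j-1}}$ for all $j$, and therefore
\[
\pi^\lambda g\,\sigma\Lambda_{p_m}=\pi^\lambda\Lambda_{p_0}=\Lambda_{p_0+\lambda}=\Lambda_{p_m}.
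\]
Thus $\pi^\lambda g$ is basic by (K1).
\end{proof}

\begin{remark}
For example, let $G=SL_3$ and $\Delta=\{\alpha,\beta\}$, and take $w=s_\alpha s_\beta s_\alpha$. In the proof of Lemma \ref{T:path} we find $h_3-h_1=c_\alpha-c_\beta$ for every $t$. Hence $\pi^\lambda\dot s_\alpha\dot s_\beta u_{-\alpha}(1)$ is basic when $c_\alpha\geq c_\beta$, and $\pi^\lambda u_{-\alpha}(1)\dot s_\beta\dot s_\alpha$ is basic when $c_\alpha\leq c_\beta$.
\end{remark}

\section{Proof of the main theorem}\label{S:thmproof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:mainproof}

Put $\lambda=v(\mu)$. The sets $R^+\cap vR^-$ and $R^+\cap wR^-$ have $\ell(v^{-1})$ and $\ell(w)$ elements, and their symmetric difference has $\ell(v^{-1}w)$ elements. Additivity therefore says that they are disjoint, or in other words that
\begin{equation}\label{E:additive}
R^+\cap wR^-\subset vR^+ .
\end{equation}
In particular, $\langle\alpha,\lambda\rangle\geq0$ for all $\alpha\in R^+\cap wR^-$. If $U_w$ is the group generated by the root subgroups for these $\alpha$, it follows that $\pi^\lambda U_w\pi^{-\lambda}\subset I$. Since $B\dot wB=U_w\dot wB$, we obtain
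\[
\pi^\lambda B\dot wB=(\pi^\lambda U_w\pi^{-\lambda})\,\pi^\lambda\dot w\,B\subset IxI .
\]
By Proposition \ref{T:basic}, the left side contains a basic element. By (K2) this element is $\sigma$-conjugate to $b$, and so $X_x(b)\neq\emptyset$. \qed

\subsection{The opposite Iwahori subgroup}\label{S:opposite}

The proof of Theorem \ref{T:main} is complete, and we turn to the second reading mentioned in Remark \ref{R:convention}. By moving the origin, we can deduce from Proposition \ref{T:basic} the whole of the conjecture recalled in \cite[Conjecture 1.1]{Be}, first proved in \cite[Theorem 3.1.2]{GH}.

Let $C\subset V$ be the dominant chamber, and fix a point $p$ of the base alcove for $I^-$, so that $0<\langle\alpha,p\rangle<1$ for all $\alpha\in R^+$. An element $x\in\widetilde{W}$ is \emph{shrunken} if, for every root $\alpha$, some integer lies strictly between $\langle\alpha,p\rangle$ and $\langle\alpha,xp\rangle$; see \cite[\S 9.5]{GHKR}.

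\begin{theorem}[G\"ortz-He]\label{T:shrunken}
Let $x=\pi^\lambda w$ be shrunken, let $y\in W$ satisfy $xp\in yC$, and suppose that $y^{-1}wy$ has full support. If $b$ is basic and $\eta_G(x)=\eta_G(b)$, then $X_x^-(b)\neq\emptyset$.
\end{theorem}

\begin{proof}
For $\alpha\in y\Delta$ we have $\langle\alpha,p\rangle<1$ and $\langle\alpha,xp\rangle>0$. Since an integer separates these numbers, the first is the smaller. Hence there is a cocharacter $z$ of the adjoint torus such that
\begin{equation}\label{E:between}
\langle\alpha,p\rangle<\langle\alpha,z\rangle<\langle\alpha,xp\rangle
\end{equation}
for all $\alpha\in y\Delta$, and so for all $\alpha\in yR^+$. Let $\theta$ be the automorphism of $G(L)$ given by conjugation by $\pi^z$. It commutes with $\sigma$ and takes basic elements to basic elements.

Let $B'=\dot yB\dot y^{-1}$, and let $\ov{U}'$ be the unipotent radical of the opposite Borel subgroup. For $c\in\ov{k}$, the element $u_\alpha(\pi^nc)$ lies in $I^-$ if $n\geq\langle\alpha,p\rangle$, and it lies in $xI^-x^{-1}$ if $n\geq\langle\alpha,xp\rangle$. Thus \eqref{E:between} gives $\theta(B')\subset I^-$ and $\theta(\ov{U}')\subset xI^-x^{-1}$. Also, $wz-z$ lies in the coroot lattice, and $\pi^\lambda\dot w=\theta(\dot w\pi^{\gamma})$ for $\gamma=w^{-1}(\lambda+wz-z)\in X_*(A)$. Since $\dot wB'\dot w^{-1}\subset B'\ov{U}'$, we conclude that
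\[
I^-xI^-\supset\theta(B'\ov{U}'\dot w\pi^\gamma)\supset\theta(B'\dot wB'\pi^\gamma).
\]
By hypothesis, $w$ has full support with respect to $B'$. Proposition \ref{T:basic}, applied to $B'$, provides $g\in B'\dot wB'$ such that $\pi^\gamma g$ is basic. Its $\sigma$-conjugate $g\pi^\gamma$ is then basic, and so is $\theta(g\pi^\gamma)\in I^-xI^-$.
\end{proof}

The shift by $z$ plays the role of the coweight $\rho_J^\vee$ which G\"ortz and He split off from the translation part of $x$ in \cite[\S 3]{GH}.

\begin{cor}\label{T:opposite}
Let $x=\pi^{v(\mu)}w$ be full, additive, and shrunken, with $\mu$ regular dominant. If $b$ is basic and $\eta_G(x)=\eta_G(b)$, then $X^-_x(b)\neq\emptyset$.
\end{cor}

\begin{proof}
Since $\mu$ is regular, $xp\in vC$. By Theorem \ref{T:shrunken}, it suffices to show that $v^{-1}wv$ has full support. If it does not, then $w$ fixes $\xi=v\omega$ for some fundamental coweight $\omega\in V$. Take a reduced word $w=s_1\cdots s_m$, with simple roots $\alpha_j$, and put $\xi_j=s_j\cdots s_1\xi$. Then
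\[
\xi_{j-1}-\xi_j=\langle s_1\cdots s_{j-1}\alpha_j,\,\xi\rangle\,\alpha_j^\vee .
\]
The root $s_1\cdots s_{j-1}\alpha_j$ lies in $R^+\cap wR^-$, so the coefficient is non-negative by \eqref{E:additive}. These differences sum to $\xi-w^{-1}\xi=0$, and hence all of them vanish. Every simple reflection therefore fixes $\xi$, which is impossible because $\xi\neq0$.
\end{proof}

\begin{remark}\label{R:counter}
The shrunken hypothesis cannot be omitted from Corollary \ref{T:opposite}. The following example is an instance of the $P$-alcove obstruction of \cite{GHKR}, but it can be checked directly. Let $G=GL_3$ with $B$ upper triangular, and let $x=\pi^{(3,1,0)}w_0$, where $w_0$ is the longest element. Then $x$ is full and additive, with $v=1$ and $\mu$ regular. Every element of $I^-xI^-$ is $\sigma$-conjugate to some $g\in xI^-$. With $d=\operatorname{diag}(\pi,1,1)$, we have
\[
g\in\begin{pmatrix}\pi^3\cO&\pi^3\cO&\pi^3\cO\\ \pi\cO&\pi\cO^\times&\pi^2\cO\\ \cO&\pi\cO&\pi\cO\end{pmatrix},
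\qquad
f:=\pi^{-1}d^{-1}gd\in\begin{pmatrix}\pi^2\cO&\pi\cO&\pi\cO\\ \pi\cO&\cO^\times&\pi\cO\\ \cO&\cO&\cO\end{pmatrix}.
\]
If $g$ were basic, then all slopes of $f\sigma$ would equal $\frac43-1>0$, and $f\sigma(f)\cdots\sigma^{n-1}(f)$ would tend to zero. But the middle entry of this product is a unit for every $n$. Hence $X_x^-(b)=\emptyset$ for all basic $b$.
\end{remark}

\end{document}
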